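\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}
\def\eps{\varepsilon}

\title{Persistence criteria for non-local dispersal with arbitrary kernels and in arbitrary environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model
$$\partial_t u=J\star u-u+f(x,u),\qquad x\in\R^N,$$
with $f$ of KPP type. For a bounded niche, we prove that a positive stationary solution exists exactly when the generalised principal eigenvalue is negative, and that it is then unique and globally attracting. The kernel need not be compactly supported or symmetric, and need not have any finite moment. This settles a problem of Berestycki, Coville and Vo. For symmetric kernels we then remove the assumption on the niche. The criterion holds for every KPP nonlinearity if and only if the random walk with step law $J$ is recurrent. For $f=u(a(x)-u^\gamma)$, it holds for every $a$ if an explicit integral built from the Fourier transform of $J$ diverges, and this test is also necessary under a doubling condition. For logistic growth and tails of order $|z|^{-N-\alpha}$, $0<\alpha<2$, the threshold is $N\le3\alpha$.
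\end{abstract}

\section{Introduction}

This article concerns the survival of a population whose members may settle far from where they were born, as wind-borne seeds do. The density $u$ obeys
\begin{equation}\label{dyn}
\partial_t u=\M u+f(x,u)\quad\text{in }\R^+\times\R^N,\qquad \M u:=J\star u-u,
\end{equation}
and the equilibria solve
\begin{equation}\label{stat}
\M u+f(x,u)=0\quad\text{in }\R^N.
\end{equation}
Solutions of \eqref{stat} are always bounded, measurable and non-negative, and satisfy the equation at every point. Initial data $u_0$ are bounded, continuous and non-negative. Our standing assumptions are the following.

\medskip
\noindent\textbf{(H1)} $J\in L^1(\R^N)$, $J\ge0$ and $\int J=1$.

\noindent\textbf{(H2)} $J$ is bounded below by a positive constant a.e.\ near the origin.

\noindent\textbf{(H3)} $f(x,s)=s\,g(x,s)$, where $g$ is continuous on $\R^N\times[0,\infty)$ and strictly decreasing in $s$. The function $\beta:=g(\cdot,0)$ is bounded above, and $g(\cdot,S)\le0$ for some constant $S>0$.

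\medskip
We say that the niche is bounded when, in addition,

\medskip
\noindent\textbf{(H4)} $\beta\le0$ outside some ball $B_{R_0}$, and $\limsup_{|x|\to\infty}g(x,s)<0$ for each $s>0$.

\medskip
This holds if $\beta_\infty:=\limsup_{|x|\to\infty}\beta(x)<0$, but it also allows a neutral exterior. Persistence should be decided by the sign of the generalised principal eigenvalue
$$\lambda_p=\lambda_p(\M+\beta):=\sup\{\lambda\mid\exists\varphi\in C(\R^N),\ \varphi>0,\ \M\varphi+\beta\varphi+\lambda\varphi\le0\}.$$
Define $\lambda_R$ in the same way on $\bar B_R$, with $\varphi\in C(\bar B_R)$ positive and extended by zero. It is non-increasing in $R$, and we set $\lambda_\infty:=\lim_{R\to\infty}\lambda_R$.

Berestycki, Coville and Vo \cite{BCV} proved the expected criterion when $\beta_\infty<0$ and $J$ is continuous, symmetric and compactly supported. For symmetric kernels with a finite moment of order $N+1$, they obtained non-existence when $\lambda_p>0$, and existence and uniqueness when $\lambda_\infty<0$. They asked whether this is optimal and whether $\lambda_\infty=\lambda_p$. The obstacle was the lack of a Harnack inequality; see also \cite{BCV2}. Brasseur \cite{Br} later studied the minimal positive solution for short range dispersal with kernels of unbounded support, leaving uniqueness open. Moving habitats are treated in \cite{DSZ,Co}.

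For local diffusion, Rossi and Tough \cite{RT} recently removed all assumptions on the niche. For nonlinearities such as $s(a(x)-s^\gamma)$, they show that the existence criterion and uniqueness hold when $N\le2+4/\gamma$ and can fail in higher dimension. For $N\le2$ they show, building on work of Nordmann, that the KPP condition alone suffices. Their paper is the closest to our Theorems \ref{T2} and \ref{T3}.

\subsection{Main results}

We say that \emph{the sharp criterion holds} for $(J,f)$ if the following is true.
\begin{itemize}
\item If $\lambda_p\ge0$, then \eqref{stat} has no positive solution, and every solution of \eqref{dyn} tends to $0$ locally uniformly.
\item If $\lambda_p<0$, then \eqref{stat} has exactly one positive solution $\tilde u$, and every solution of \eqref{dyn} with $u_0\not\equiv0$ tends to $\tilde u$ locally uniformly.
\end{itemize}
Our first result needs no condition on the shape or the tail of the kernel.

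\begin{theorem}\label{T1}
Assume (H1)--(H4). Then the sharp criterion holds, $\tilde u$ is continuous and vanishes at infinity, and both convergences are uniform in $\R^N$. If $\beta_\infty<0$, then $\tilde u\in L^1(\R^N)$, and both convergences hold in $L^1(\R^N)$ when $u_0\in L^1(\R^N)$.
\end{theorem}

Next we drop (H4). We must then restrict the kernel: if $J$ has compact support and non-zero mean, and $f=s(a-s)$ with a small constant $a>0$, then exponential test functions give $\lambda_p>0$ although $u\equiv a$ is a solution (compare \cite{BCV2}). We therefore take $J$ symmetric, that is $J(-z)=J(z)$, and put
$$\psi(\xi):=\int J(z)(1-\cos\xi\cdot z)\,dz .$$

\begin{theorem}\label{T2}
Let $J$ be symmetric and satisfy (H1)--(H2).
\begin{itemize}
\item[(i)] Let $f$ satisfy (H3). If $\lambda_p>0$, then $\|u(t)\|_\infty=O(e^{-\lambda t})$ for every $\lambda<\lambda_p$. If $\lambda_p<0$ and $u_0\not\equiv0$, then $\liminf_{t\to\infty}u(t,\cdot)$ lies above a positive solution of \eqref{stat}.
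\item[(ii)] The sharp criterion holds for every $f$ satisfying (H3) if and only if $\int_{|\xi|<1}d\xi/\psi(\xi)=\infty$.
\end{itemize}
\end{theorem}

The condition in (ii) is the Chung--Fuchs recurrence test \cite{CF}. Many more kernels are allowed when competition has a definite strength. For $\gamma>0$, consider the following variant of a hypothesis of \cite{RT}.

\medskip
\noindent\textbf{(H5)} For each $s_0>0$ there is $c>0$ such that
$$t\,[g(x,s)-g(x,t)]\ge c\,(t-s)^{1+\gamma}\quad\text{for all }x\in\R^N,\ 0\le s\le t\le s_0 .$$
It holds for $f=s(a(x)-s^\gamma)$, since $t^\gamma-s^\gamma\ge\min(1,\gamma)t^{\gamma-1}(t-s)$. Set
$$p:=2+\frac4\gamma,\qquad m(r):=|\{\psi<r^2\}|,\qquad I_p(J):=\int_0^{1/4}\Big(\frac{m(r)}{r^p}\Big)^{\frac1{p-1}}\frac{dr}r .$$
(The index in $\lambda_p$ is unrelated to the number $p$.) We call $J$ \emph{doubling} if $m(2r)\le Cm(r)$ for small $r$.

\begin{theorem}\label{T3}
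Let $J$ be symmetric and satisfy (H1)--(H2), and let $\gamma>0$.
\begin{itemize}
\item[(i)] If $I_p(J)=\infty$, the sharp criterion holds for every $f$ satisfying (H3) and (H5). Moreover $\|u(t)\|_\infty\to0$ when $\lambda_p\ge0$.
\item[(ii)] Suppose that $J$ is doubling and $I_p(J)<\infty$, or that $N>p$. Then there are smooth functions $a_0,a_1$, bounded with all their derivatives, such that $\lambda_p(\M+a_0)=0$, $\lambda_p(\M+a_1)<0$, and each equation $\M u+u(a_i-u^\gamma)=0$ has a continuum of positive solutions.
\item[(iii)] If $N<p$, there is a continuous symmetric kernel with $I_p(J)<\infty$ for which the sharp criterion holds for every $f$ satisfying (H3) and (H5). Thus doubling cannot be omitted from (ii).
\end{itemize}
\end{theorem}

Proposition \ref{exact} gives a less explicit condition which is necessary and sufficient for every symmetric kernel.

\subsection{Remarks on the principal eigenvalue and on the proofs}

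Following \cite{BCV,BCV2}, we also consider
\begin{align*}
\lambda_p'&:=\inf\{\lambda\mid\exists\varphi\in C_b(\R^N),\ \varphi\ge0,\ \varphi\not\equiv0,\ \M\varphi+\beta\varphi+\lambda\varphi\ge0\},\\
\lambda_v&:=\inf\{-\langle\M\varphi+\beta\varphi,\varphi\rangle\mid\varphi\in C_c(\R^N),\ \|\varphi\|_2=1\}.
\end{align*}
The next theorem answers the second question of \cite{BCV}. Part (i) was proved in \cite{BCV2} for compactly supported kernels.

\begin{theorem}\label{T4}
Assume (H1)--(H2), and let $\beta$ be continuous and bounded above.
\begin{itemize}
\item[(i)] If $J$ is symmetric, then $\lambda_p=\lambda_p'=\lambda_v=\lambda_\infty$.
\item[(ii)] In general, $\min\{\lambda_p,-\beta_\infty\}=\min\{\lambda_\infty,-\beta_\infty\}$.
\end{itemize}
\end{theorem}

We use no Harnack inequality. For bounded niches, the truncation $(u-\eps)_+$ replaces it. For symmetric kernels, we take suprema over all translates of a local norm, in the spirit of Sj\"ostrand \cite{Sj}. We also use the classical ground state identity (see \cite{FS}) and powers of cut-off functions as in \cite{MP}. Uniqueness is reduced to non-existence at criticality, as it is in \cite{RT}. The integral $I_p$ has the form of the volume test for $p$-parabolicity \cite{Ho}, with balls replaced by averaged Bohr sets of the level sets of $\psi$. The spectral estimate in Section \ref{conv} is the Markov type inequality of Ball \cite{Ba}.

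\subsection{Notations}

We write $B_R(y)$ for open balls, $B_R=B_R(0)$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. The spaces $C_b$ and $C_c$ consist of the bounded, respectively compactly supported, continuous functions on $\R^N$. Constants $C,c>0$ may change from line to line. We put $q:=2+\gamma$, so that $2/p+2/q=1$. For bounded $w\ge0$,
$$\E_w(\eta):=\frac12\iint J(x-y)\,w(x)w(y)\,(\eta(x)-\eta(y))^2\,dx\,dy .$$

\section{Ecological interpretation}

For a bounded niche, Theorem \ref{T1} shows that neither rare long jumps nor a prevailing wind affect the form of the criterion. In an arbitrary environment the tail does matter. With $a=a_0$ as in Theorem \ref{T3}(ii), no bounded region can support the population on its own, yet positive equilibria exist. They are maintained by immigration from infinity.

Two families of symmetric doubling kernels illustrate the test.
\begin{itemize}
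\item If $J$ has a finite second moment, then $\psi\asymp|\xi|^2$ near $0$ and $m(r)\asymp r^N$. So $I_p=\infty$ exactly when $N\le2+4/\gamma$, which is the threshold of \cite{RT}.
\item If $J(z)\asymp|z|^{-N-\alpha}(\log|z|)^\theta$ at infinity with $0<\alpha<2$, then $\psi\asymp|\xi|^\alpha|\log|\xi||^\theta$ near $0$ and $m(r)\asymp r^{2N/\alpha}|\log r|^{-\theta N/\alpha}$. So $I_p=\infty$ exactly when $N<\alpha p/2$, or $N=\alpha p/2$ and $\theta\le2-2/p$.
\end{itemize}
For logistic growth, the last condition reads $N<3\alpha$, or $N=3\alpha$ and $\theta\le5/3$. In particular the criterion can fail on the line and in the plane.

\section{Preliminaries}

\subsection{Positivity and comparison}

For bounded $\varphi$, the function $J\star\varphi$ is uniformly continuous, with a modulus depending only on $J$ and $\|\varphi\|_\infty$. Fatou's lemma gives
\begin{equation}\label{fatou}
\limsup_{|x|\to\infty}J\star\varphi\le\limsup_{|x|\to\infty}\varphi .
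\end{equation}
The map $s\mapsto s(1-g(x,s))$ vanishes at $0$, tends to $+\infty$, and is strictly increasing where it is positive. Hence, for $y>0$, the equation $s-f(x,s)=y$ has a single root $U(x,y)>0$, which is continuous in $(x,y)$ and increasing in $y$.

\begin{lemma}\label{pos}
Let $w\ge0$ be bounded and not a.e.\ zero. If $J\star w$ vanishes wherever $w$ does, then $w>0$ everywhere. A solution of \eqref{stat} which is not a.e.\ zero is positive and continuous.
\end{lemma}

\begin{proof}
If $J\star w(x_0)=0$, then $w=0$ a.e.\ near $x_0$ by (H2), and so $J\star w=0$ near $x_0$. The zero set of $J\star w$ is therefore open and closed. It is not $\R^N$, so it is empty, and $w>0$. For a solution $u$ this gives $J\star u>0$ and $u=U(x,J\star u)$.
\end{proof}

By (H3), $f(x,t)-f(x,s)\le(t-s)\sup\beta$ for $t\ge s\ge0$. This one-sided Lipschitz bound yields the usual facts about \eqref{dyn}. Picard iteration, with $J\star u$ as a forcing term, gives a unique continuous solution with $0\le u\le\max(S,\|u_0\|_\infty)$. Gronwall's lemma gives the comparison principle for bounded sub- and super-solutions. By (H2), $u>0$ for $t>0$ if $u_0\not\equiv0$. A solution issued from a stationary sub-solution increases in time, one issued from a stationary super-solution decreases, and in both cases the pointwise limit solves \eqref{stat}.

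When $J$ is symmetric, expanding the square in $\E_w$ gives
\begin{equation}\label{gs}
\langle\M(\eta w),\eta w\rangle=\int\eta^2w\,\M w-\E_w(\eta)
\end{equation}
for bounded $w\ge0$ and bounded, compactly supported $\eta$.

\subsection{Principal eigenvalue: proof of Theorem \ref{T4}}

Put $\mu_*:=-\lambda_\infty$. The definitions give
\begin{equation}\label{triv}
-\sup\beta\le\lambda_p\le\lambda_\infty\le1-\sup\beta .
\end{equation}
For $\mu>\sup\beta-1$, let $K\varphi:=J\star\varphi/(\mu+1-\beta)$. This is a bounded positive operator on $C_b$, and $\varphi\le K\varphi$ is equivalent to $\M\varphi+\beta\varphi\ge\mu\varphi$.

\begin{lemma}\label{sub}
$\mu_*$ is the supremum of the $\mu$ for which $\M\varphi+\beta\varphi\ge\mu\varphi$ has a solution $\varphi\in C_c$ with $\varphi\ge0$, $\varphi\not\equiv0$.
\end{lemma}

\begin{proof}
Let such a $\varphi$ be supported in $B_R$, and let $(\lambda,h)$ be admissible in the definition of $\lambda_R$. At a maximum point of $\varphi/h$ we get
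$$(\mu+1-\beta)\varphi\le J\star\varphi\le(1-\beta-\lambda)\varphi .$$
Thus $\mu\le-\lambda_R\le\mu_*$.

Conversely, let $\mu<\mu_*$. If $\mu<\sup\beta-1$, any $\varphi$ supported in $\{\beta>\mu+1\}$ will do. Otherwise, increasing $\mu$ slightly, we may assume $\sup\beta-1<\mu<-\lambda_R$ for some $R$. Take $\chi\in C_c$ with $0\le\chi\le1$ and $\chi=1$ on $\bar B_R$. The operator $\chi K$ is positive and compact on $C_b$. If its spectral radius $r$ were less than $1$, the function $\sum_{n\ge0}(\chi K)^n1$ would show that $\lambda_R\ge-\mu$. So $r\ge1$. By the Krein--Rutman theorem, a compact positive operator with $r>0$ has a non-negative eigenfunction $\varphi$ for the eigenvalue $r$. Then $\varphi\in C_c$ and $\varphi\le K\varphi$.
\end{proof}

If $\varphi\ge0$ is continuous and vanishes at infinity, then $\varphi_\eps:=(\varphi-\eps)_+$ belongs to $C_c$ and
\begin{equation}\label{trunc}
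\M\varphi_\eps\ge\M\varphi\ \text{ on }\{\varphi>\eps\},\qquad \M\varphi_\eps\ge0\ \text{ elsewhere}.
\end{equation}
If $J$ is symmetric, then
\begin{equation}\label{picone}
\langle\M\varphi+\beta\varphi,\varphi\rangle\le\mu_*\|\varphi\|_2^2\qquad\text{for all }\varphi\in C_c .
\end{equation}
To see this, apply \eqref{gs} with $w$ admissible for $\lambda_R$, $R$ large, and $\eta=\varphi/w$.

\begin{proposition}\label{rad}
Let $\mu>\mu_*$, and suppose that $\mu>\beta_\infty$ or that $J$ is symmetric. Then the spectral radius $r$ of $K$ is less than $1$. Consequently there is $\varphi\in C_b$ with $\varphi\ge1$ and $\M\varphi+\beta\varphi\le\mu\varphi$.
\end{proposition}

\begin{proof}
The last assertion follows from the first with $\varphi=\sum_{n\ge0}K^n1$. Suppose that $r\ge1$. By positivity, $\|(z-K)^{-1}\|\le\|(|z|-K)^{-1}1\|_\infty$ for $|z|>r$. Hence $\|(s-K)^{-1}1\|_\infty\to\infty$ as $s\downarrow r$. Normalising, we obtain $\varphi_n\in C_b$ with
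$$\varphi_n\ge0,\qquad\sup\varphi_n=1,\qquad s_n\varphi_n=K\varphi_n+\eps_n,\qquad s_n\downarrow r,\quad\eps_n\to0 .$$

\emph{Case $\mu>\beta_\infty$.} Here $K\varphi_n\le1/(\mu+1-\beta)\le1-c$ outside a fixed ball. So points $x_n$ with $\varphi_n(x_n)\to1$ stay bounded. The $K\varphi_n$ are locally equicontinuous, so a subsequence of $\varphi_n$ converges locally uniformly to some $\varphi\not\equiv0$ with $r\varphi=K\varphi$. Lemma \ref{pos} gives $\varphi>0$, and \eqref{fatou} shows that $\varphi$ vanishes at infinity. By \eqref{trunc},
$$\M\varphi_\eps+\beta\varphi_\eps\ge\mu\varphi_\eps+\eps(\mu-\beta)\quad\text{on }\{\varphi>\eps\}.$$
The set $\{\beta\ge\mu\}$ is compact, and on it $\varphi_\eps\ge c$ for small $\eps$. Therefore $\M\varphi_\eps+\beta\varphi_\eps\ge(\mu-C\eps)\varphi_\eps$ in $\R^N$. For small $\eps$ this contradicts Lemma \ref{sub}.

\emph{Case $J$ symmetric.} The function $w_n:=(\varphi_n-\eps_n)_+$ satisfies $w_n\le K\varphi_n\le K(w_n+\eps_n)$, that is,
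\begin{equation}\label{wn}
(\mu+1-\beta)w_n\le J\star w_n+\eps_n .
\end{equation}
Let $\eta_y(x):=(1-|x-y|/L)_+$ and $T_n:=\sup_y\int\eta_y^2w_n^2$. From \eqref{gs}, \eqref{picone} and \eqref{wn},
$$(\mu-\mu_*)\int\eta_y^2w_n^2\le\E_{w_n}(\eta_y)+C\eps_nL^N .$$
Covering by balls of radius $L/2$ shows that the integral of $w_n^2$ over any ball of radius $L$ is at most $C_NT_n$. By Cauchy--Schwarz,
$$\E_{w_n}(\eta_y)\le C_NT_n\int J(z)\min(1,|z|^2/L^2)\,dz .$$
The last integral tends to $0$ as $L\to\infty$. Fixing $L$ large and taking the supremum over $y$, we get $T_n\to0$. Since $0\le w_n\le1$, approximating $J$ in $L^1$ by functions of $C_c$ gives $\|J\star w_n\|_\infty\to0$. Now \eqref{wn} yields $\|w_n\|_\infty\to0$, whereas $\sup w_n\to1$.
\end{proof}

The proposition gives $\lambda_p\ge\min\{\lambda_\infty,-\beta_\infty\}$ in general, and $\lambda_p\ge\lambda_\infty$ for symmetric $J$. With \eqref{triv}, this proves (ii), and $\lambda_p=\lambda_\infty$ in (i). For symmetric $J$, Lemma \ref{sub} gives $\lambda_v,\lambda_p'\le\lambda_\infty$, and \eqref{picone} gives $\lambda_v\ge\lambda_\infty$. Finally, if $\mu>\mu_*$ and $0\le\varphi\le K\varphi$ with $\varphi\in C_b$, then $\varphi\le K^n\varphi\to0$. So $\lambda_p'\ge\lambda_\infty$, and Theorem \ref{T4} is proved.

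\subsection{Reduction to the stationary problem}

By Theorem \ref{T4}, if (H4) holds or if $J$ is symmetric, then $\lambda_p<0$ is equivalent to $\lambda_\infty<0$. For a constant $s_0\ge S$, let $z(t,x)$ be the solution of \eqref{dyn} with datum $s_0$. It decreases to a solution $z_\infty$ of \eqref{stat}. When $s_0$ is large, it dominates any given solution of \eqref{dyn} or \eqref{stat}.

\begin{lemma}\label{red}
Assume (H1)--(H3), and either (H4) or the symmetry of $J$.
\begin{itemize}
\item[(i)] If $\lambda_p<0$ and $u_0\not\equiv0$, then $\liminf_{t\to\infty}u(t,\cdot)$ lies above a positive solution of \eqref{stat}.
\item[(ii)] Suppose that \eqref{stat} has no positive solution if $\lambda_p\ge0$, and has no two distinct ordered positive solutions. Then the sharp criterion holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Lemma \ref{sub} provides $\varphi\in C_c$ with $\M\varphi+\beta\varphi\ge\mu\varphi$ for some $\mu>0$. For small $\eps$, the function $\eps\varphi$ is a sub-solution of \eqref{stat} lying below $u(1,\cdot)$. The solution $y(t,x)$ issued from it satisfies $y(t,\cdot)\le u(t+1,\cdot)$ and increases to a solution $y_\infty$. This limit is positive by Lemma \ref{pos}.

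(ii) Let $\lambda_p<0$. Any two positive solutions lie below $z_\infty$ for $s_0$ large, so both equal $z_\infty$. Thus $y_\infty=z_\infty=\tilde u$, and Dini's theorem gives locally uniform convergence. Now let $\lambda_p\ge0$. Then $z_\infty=0$ a.e. At a point where $z_\infty>0$ we would have $g(x,z_\infty)=1$ and hence $\beta(x)>1$, which \eqref{triv} excludes. So $z_\infty\equiv0$, and Dini's theorem applies again.
\end{proof}

\section{Non-existence and uniqueness for a bounded niche}\label{niche}

In this section and the next we assume (H1)--(H4). We begin with the behaviour at infinity.

\begin{lemma}\label{decay}
The quantity $l(t):=\limsup_{|x|\to\infty}z(t,x)$ tends to $0$ as $t\to\infty$. In particular, every solution of \eqref{stat} vanishes at infinity.
\end{lemma}

\begin{proof}
Suppose that $l(t)\downarrow l>0$. By (H4), $g(x,l/2)\le-\delta<0$ for large $|x|$. Let $0<\eps<l/2$. Choose $t$ with $l(t)\le l+\eps$, and points $|x_n|\to\infty$ with $z(t+1,x_n)\ge l-\eps$. For large $n$ and $s\in[t,t+1]$, monotonicity in time and \eqref{fatou} give
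$$l-\eps\le z(s,x_n)\le l+2\eps,\qquad J\star z(s,x_n)\le l+2\eps .$$
Integrating \eqref{dyn} over $[t,t+1]$ yields $-3\eps\le3\eps-\delta l/2$, which is false for small $\eps$.
\end{proof}

\subsection{Uniqueness}

Let $u,v$ be positive solutions, and suppose that $v>u$ somewhere. Then there is $t_0>1$ such that $t_\eps:=\max(v-\eps)/u>t_0$ for all small $\eps$. By Lemma \ref{decay}, the maximum is attained at some point $x_\eps$. We have $v\le t_\eps u+\eps$ with equality at $x_\eps$, so $\M v\le t_\eps\M u$ there. By \eqref{stat}, this means that
$$v\,[g(x,u)-g(x,v)]\le\eps\,g(x,u)\quad\text{at }x=x_\eps .$$
Since $v>t_0u$ at $x_\eps$, the left side is at least $u\,[g(x,u)-g(x,t_0u)]>0$. Hence $\beta(x_\eps)>0$, and $x_\eps\in\bar B_{R_0}$. On this ball the lower bound is at least a constant $c>0$ independent of $\eps$. Thus $c\le\eps\sup\beta$, which is false for small $\eps$. So $v\le u$, and exchanging the roles gives $u=v$.

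\subsection{Non-existence}

Let $u$ be a positive solution and $u_\eps=(u-\eps)_+$. By \eqref{trunc},
$$\M u_\eps+\beta u_\eps\ge u\,[\beta-g(x,u)]-\eps\beta\quad\text{on }\{u>\eps\}.$$
The right side is continuous. It is positive outside $B_{R_0}$, because $\beta\le0$ there. For small $\eps$ it is also positive on $\bar B_{R_0}$, by compactness. Since $u_\eps$ has compact support, it follows that $\M u_\eps+\beta u_\eps\ge\delta u_\eps$ in $\R^N$ for some $\delta>0$. Lemma \ref{sub} gives $\lambda_p\le\lambda_\infty\le-\delta<0$.

By Lemma \ref{red}, the sharp criterion holds.

\section{Long time behaviour}

We finish the proof of Theorem \ref{T1}, setting $\tilde u=0$ when $\lambda_p\ge0$. Given $\eps>0$, Lemma \ref{decay} provides $t_0$ and $R$ with $z(t_0,x)\le\eps$ for $|x|\ge R$. For such $x$ and $t\ge t_0$, both $u(t,x)$ and $\tilde u(x)$ lie in $[0,\eps]$. So the convergence is uniform in $\R^N$.

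Suppose now that $\beta\le-\delta<0$ outside a ball $B$. Then $\partial_tu\le\M u-\delta u+C\mathbf 1_B$, and by comparison
$$u(t)\le e^{-\delta t}e^{t\M}u_0+W,\qquad W:=C\int_0^\infty e^{-\delta s}e^{s\M}\mathbf 1_B\,ds .$$
The semigroup $e^{t\M}$ is a contraction in $L^1$ and in $L^\infty$. Hence $W\in L^1$, and letting $t\to\infty$ gives $\tilde u\le W$. If $u_0\in L^1$, dominated convergence yields
$$\|u(t)-\tilde u\|_1\le\|\min(u(t),W)-\tilde u\|_1+e^{-\delta t}\|u_0\|_1\to0 .$$

\section{Extension to arbitrary environments}

From now on $J$ is symmetric and (H4) is not assumed. For $\mu>-\lambda_p$, take $\varphi$ from Proposition \ref{rad}. Then $\|u_0\|_\infty e^{\mu t}\varphi$ is a super-solution of \eqref{dyn}. Together with Lemma \ref{red}(i), this proves Theorem \ref{T2}(i).

\subsection{A Hardy inequality}

\begin{lemma}\label{hardy}
If the sharp criterion fails for some $f$ satisfying (H3), there are positive continuous functions $w$ and $H$, with $w$ bounded, such that
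$$\int\eta^2wH\le\E_w(\eta)\qquad\text{for all }\eta\in C_c .$$
If $f$ also satisfies (H5), then $H\ge cw^{1+\gamma}$.
\end{lemma}

\begin{proof}
By Lemma \ref{red}, there are distinct solutions $u\le v$ with $v>0$, where either $u>0$, or $u\equiv0$ and $\lambda_p\ge0$. In both cases
$$\langle\M\varphi+g(x,u)\varphi,\varphi\rangle\le0\qquad\text{for all }\varphi\in C_c .$$
In the first case this is \eqref{gs} with $w=u$ and $\eta=\varphi/u$. In the second it is the inequality $\lambda_v\ge0$. The difference $w:=v-u$ solves
$$\M w+g(x,u)w=H:=v\,[g(x,u)-g(x,v)],$$
and it is positive by Lemma \ref{pos}. Take $\varphi=\eta w$ and use \eqref{gs}.
\end{proof}

We call \emph{Hardy weight} a bounded function $w\ge0$, not a.e.\ zero, such that for some constant $C_w$
\begin{equation}\label{HW}
\int w^q\eta^2\le C_w\,\E_w(\eta)\qquad\text{for all }\eta\in C_c .
\end{equation}
All translates of $w$ then satisfy \eqref{HW} with the same constant.

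\begin{proposition}\label{exact}
The sharp criterion holds for every $f$ satisfying (H3) and (H5) if and only if there is no positive continuous Hardy weight.
\end{proposition}

\begin{proof}
One direction is Lemma \ref{hardy}. Conversely, let $w$ be such a weight. Multiplying it by a small constant, we may assume $C_w=1$. The function $a:=w^\gamma-\M w/w$ is continuous and bounded above, and $w$ solves $\M w+w(a-w^\gamma)=0$. By \eqref{gs} and \eqref{HW}, $\lambda_v\ge0$ for $\M+a$. So $\lambda_p(\M+a)\ge0$, and the criterion fails.
\end{proof}

The counterexamples will come from the following lemma.

\begin{lemma}\label{many}
Let $w,b\in C_b$ be positive with $\int bw^q<\infty$. Suppose that there are probability densities $\nu_j$ and numbers $\eps_j\to0$ such that
\begin{equation}\label{trans}
\langle\eta,\nu_j\rangle^2\le\eps_j\,\E_w(\eta)
\end{equation}
for all bounded, compactly supported $\eta$. Let $a_0:=-\M w/w$ and $\tau\ge0$, and suppose that $f:=s\,[a_0+b(\tau w^\gamma-s^\gamma)]$ satisfies (H3). Then \eqref{stat} has a continuum of positive solutions. Moreover, $\lambda_p=0$ if $\tau=0$, and $\lambda_p<0$ if $\tau$ is large.
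\end{lemma}

\begin{proof}
Fix $\sigma>\tau^{1/\gamma}$. Then $\sigma w$ is a super-solution of \eqref{stat}. Starting from $u^0=\sigma w$, let $u^{n+1}=U(x,J\star u^n)$ in $B_R$ and $u^{n+1}=\sigma w$ outside. By induction, $u^n$ is non-increasing in $n$ and in $R$. Its limit $u_R$ solves \eqref{stat} in $B_R$, and $u_R$ decreases to a solution $u$ in $\R^N$ as $R\to\infty$.

The function $\eta:=\sigma-u_R/w$ has compact support and takes values in $[0,\sigma]$. Since $(\M+a_0)w=0$, identity \eqref{gs} gives
$$\E_w(\eta)=\langle(\M+a_0)u_R,\eta w\rangle=\int b\,\eta w\,u_R(u_R^\gamma-\tau w^\gamma)\le\sigma^q\int bw^q .$$
Apply \eqref{trans} and let $R\to\infty$. This shows that $\langle u/w,\nu_j\rangle\to\sigma$ as $j\to\infty$. Hence $u$ is positive, and different values of $\sigma$ give different solutions.

For $\tau=0$, the test function $w$ gives $\lambda_p\ge0$, and Theorem \ref{T2}(i) excludes $\lambda_p>0$. For large $\tau$ we have $\sup\beta>1$, so $\lambda_p<0$ by \eqref{triv}.
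\end{proof}

\subsection{Recurrent kernels: proof of Theorem \ref{T2}(ii)}

By (H2), $\psi(\xi)\ge c\min(1,|\xi|^2)$. By Plancherel's formula, $\E_1(\eta)=(2\pi)^{-N}\int\psi|\hat\eta|^2$.

Suppose that $\int_{B_1}1/\psi=\infty$, and put
$$\eta_n(x):=\frac1{Z_n}\int_{B_1}\frac{\cos\xi\cdot x}{\psi(\xi)+1/n}\,d\xi,\qquad Z_n:=\int_{B_1}\frac{d\xi}{\psi(\xi)+1/n}\to\infty .$$
Then $\eta_n\in C_b\cap L^2$, $\eta_n\to1$ pointwise, and $\E_1(\eta_n)\le(2\pi)^N/Z_n$. If the criterion failed, Lemma \ref{hardy} would give $\int\eta^2wH\le\|w\|_\infty^2\E_1(\eta)$ for $\eta\in C_c$. This extends to $\eta_n$ by cut-off, because $\E_1$ is continuous on $L^2$. Fatou's lemma would then give $\int wH=0$, a contradiction.

Suppose that $\int_{B_1}1/\psi<\infty$. Fix a smooth probability density $\phi$ supported in $B_1$, and let $\nu_j=j^{-N}\phi(\cdot/j)$. By Cauchy--Schwarz, \eqref{trans} holds with $w=1$ and
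$$\eps_j=(2\pi)^{-N}\int\frac{|\hat\phi(j\xi)|^2}{\psi(\xi)}\,d\xi\to0 .$$
Lemma \ref{many} with $\gamma=1$ shows that the criterion fails for $f=e^{-|x|^2}s(\tau-s)$, both when $\tau=0$ and when $\tau$ is large.

\subsection{A family of distances adapted to the kernel}

For $k\ge1$ put
$$r_k:=4^{-k},\qquad D_k:=\{\psi<r_k^2\},\qquad V_k:=1/|D_k|,\qquad A_k:=r_k^pV_k .$$
Since $\psi\to1$ at infinity, $D_k$ is a bounded neighbourhood of $0$, and $D_k\subset B_{Cr_k}$. The function $\sqrt\psi$ is subadditive, so $4D_{k+1}\subset D_k$ and $V_{k+1}\ge4V_k$. As $m$ is monotone,
\begin{equation}\label{series}
I_p(J)<\infty\iff\sum_kA_k^{-1/(p-1)}<\infty .
\end{equation}
Define
$$\rho_k(x)^2:=\sum_{j\ge k}4^{j-k}\,V_j\int_{D_j}|1-e^{i\xi\cdot x}|^2\,d\xi .$$

\begin{lemma}\label{rho}
The function $\rho_k$ is even and subadditive, and it satisfies:
\begin{itemize}
\item[(a)] $\rho_k(x)\le Cr_k|x|$ and $\rho_{k+1}\le\rho_k/2$;
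\item[(b)] $\int J^{\star n}\rho_k^2\le3nr_k^2$ for all $n\ge1$;
\item[(c)] the set $\{\rho_k<1\}$ is bounded and has measure at most $CV_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Subadditivity is Minkowski's inequality, and (a) follows from $D_j\subset B_{Cr_j}$ and the definition. For $\xi\in D_j$,
$$\int J^{\star n}(x)|1-e^{i\xi\cdot x}|^2dx=2\big(1-(1-\psi(\xi))^n\big)\le2nr_j^2,$$
and summing over $j$ gives (b). For (c), let $h(x):=V_k\int_{D_k}\cos(\xi\cdot x)\,d\xi$. Then $2(1-h)\le\rho_k^2$, so $h>1/2$ on $\{\rho_k<1\}$. The function $h$ vanishes at infinity, and $\|h\|_2^2=(2\pi)^NV_k$.
\end{proof}

We also need a standard interpolation estimate.

\begin{lemma}\label{lac}
Let $t>2$, and let $g_j\ge0$ satisfy $\|g_j\|_\infty\le\alpha_j$ and $\|g_j\|_2^2\le\alpha_j^2V_j$. Then $\|\sum_jg_j\|_t^t\le C\sum_j\alpha_j^tV_j$.
\end{lemma}

\begin{proof}
Let $h^*$ be the decreasing rearrangement of $\sum g_j$. Put $V_0=0$ and $b_j=\alpha_jV_j^{1/t}$. For every $n\ge0$ we have $h^*(s)\le\sum_{j>n}\alpha_j+s^{-1/2}\sum_{j\le n}\alpha_jV_j^{1/2}$. Hence
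$$\int_{V_n}^{V_{n+1}}(h^*)^t\le C\Big(\sum_{j>n}4^{-(j-n-1)/t}b_j\Big)^t+C\Big(\sum_{j\le n}4^{-(n-j)(\frac12-\frac1t)}b_j\Big)^t .$$
Sum over $n$ and apply Young's convolution inequality.
\end{proof}

\subsection{The case $I_p=\infty$: proof of Theorem \ref{T3}(i)}

\begin{proposition}\label{noH}
If a Hardy weight exists, then $I_p(J)<\infty$.
\end{proposition}

\begin{proof}
Let $w$ be a Hardy weight, and put
$$\Omega_k:=\{\rho_k<1/2\},\qquad\sigma_k:=\sup_y\int_{y+\Omega_k}w^q .$$
The numbers $\sigma_k$ are finite, positive and non-decreasing.

\emph{Step 1: $\sigma_k\le CA_k$.} Let $\zeta=(1-\rho_k)_+$ and $T=\sup_y\int w(y+x)^q\zeta(x)^p\,dx$. For $\eta=\zeta^{p/2}$ we have
$$(\eta(x+z)-\eta(x))^2\le C\rho_k(z)^2\big(\zeta(x)^{p-2}+\zeta(x+z)^{p-2}\big).$$
Note that $p-2=2p/q$. By symmetry and H\"older's inequality with exponents $q,q,p/2$,
\begin{equation}\label{step1}
\begin{split}
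\E_w(\eta)&\le C\int J(z)\rho_k(z)^2\int w(x)w(x+z)\zeta(x)^{p-2}\,dx\,dz\\
&\le C\,T^{2/q}\,|\{\zeta>0\}|^{2/p}\int J\rho_k^2 .
\end{split}
\end{equation}
The same bound holds for all translates of $w$. So \eqref{HW} and Lemma \ref{rho} give $T\le CT^{2/q}A_k^{2/p}$, that is, $T\le CA_k$. Finally $\sigma_k\le2^pT$.

\emph{Step 2: for $k<l$ and $Z:=\sum_{j=k+1}^lA_j^{-1/(p-1)}$,}
\begin{equation}\label{block}
\sigma_k\le C\,\sigma_{l+1}^{2/q}\,Z^{-2(p-1)/p}.
\end{equation}
Let $\eta_j=\min\{1,(2-4\rho_j)_+\}$. It equals $1$ on $\Omega_{j-1}$ and $0$ outside $\Omega_j$. Set
$$\theta_j:=A_j^{-1/(p-1)}/Z,\qquad\eta:=\sum_{j=k+1}^l\theta_j\eta_j .$$
Then $\eta=1$ on $\Omega_k$, $\eta=0$ outside $\Omega_l$, and $\sum\theta_j^pA_j=Z^{1-p}$. Define $\Gamma_j\ge0$ by
$$\Gamma_j(x)^2:=\int J(z)(\eta_j(x+z)-\eta_j(x))^2\,dz .$$
Since $|\eta_j(x+z)-\eta_j(x)|\le4\rho_j(z)$, Lemma \ref{rho} gives $\|\Gamma_j\|_\infty\le Cr_j$ and $\|\Gamma_j\|_2^2\le Cr_j^2V_j$. The functions $r_j\eta_j$ obey the same bounds, and $r_l\eta\le\sum\theta_jr_j\eta_j$. By Lemma \ref{lac},
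$$\Big\|\sum\theta_j\Gamma_j\Big\|_p^p+r_l^p\|\eta\|_p^p\le CZ^{1-p}.$$

We split $\E_w(\eta)$ in two. For pairs with both points in $\Omega_{l+1}$, we use $2w(x)w(y)\le w(x)^2+w(y)^2$ and Minkowski's inequality. These pairs contribute at most
$$\int_{\Omega_{l+1}}w^2\Big(\sum\theta_j\Gamma_j\Big)^2\le\sigma_{l+1}^{2/q}\Big\|\sum\theta_j\Gamma_j\Big\|_p^2 .$$
In any other contributing pair, one point $x$ lies in $\Omega_l$ and the other point $x+z$ lies outside $\Omega_{l+1}$. Then $\rho_l(x+z)\ge1$, so $\rho_l(z)\ge1/2$. By Lemma \ref{rho}(b) and H\"older's inequality, these pairs contribute at most
$$\int_{\{\rho_l\ge1/2\}}J(z)\int_{\Omega_l}w(x)w(x+z)\eta(x)^2\,dx\,dz\le12\,r_l^2\,\sigma_l^{2/q}\|\eta\|_p^2 .$$
Applying \eqref{HW} to all translates of $w$ gives \eqref{block}.

\emph{Step 3.} For $n\in\mathbb Z$, the set $\Lambda_n:=\{k\mid2^n\le\sigma_k<2^{n+1}\}$ is an interval of integers, possibly infinite. If $k<l$ and $k,l+1\in\Lambda_n$, then \eqref{block} gives $Z\le C2^{-n/(p-1)}$. This covers all of $\Lambda_n$ except its end points, and Step 1 gives the same bound for each end point. Thus
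$$\sum_{j\in\Lambda_n}A_j^{-1/(p-1)}\le C2^{-n/(p-1)} .$$
Since $\Lambda_n$ is empty when $2^{n+1}\le\sigma_1$, the series in \eqref{series} converges.
\end{proof}

If $I_p(J)=\infty$, Propositions \ref{exact} and \ref{noH} give the sharp criterion. It remains to prove uniform extinction when $\lambda_p\ge0$.

Let $w_T:=T^{-1}\int_0^Tz(t,\cdot)\,dt$, so that $w_T\ge z(T,\cdot)$. By (H5), $f(x,s)\le\beta s-cs^{1+\gamma}$ on $[0,s_0]$. Integrating \eqref{dyn} and using Jensen's inequality, we get
\begin{equation}\label{avg}
c\,w_T^{1+\gamma}\le\M w_T+\beta w_T+s_0/T .
\end{equation}
As $\lambda_v\ge0$, identity \eqref{gs} gives
$$c\int w_T^q\eta^2\le\E_{w_T}(\eta)+\frac{s_0^2}{T}\int\eta^2\qquad\text{for all }\eta\in C_c .$$
Take any $T_n\to\infty$ and $x_n\in\R^N$, and let $w$ be a weak-$*$ limit of a subsequence of $w_{T_n}(x_n+\cdot)$. The left side is lower semicontinuous under this convergence. The energy $\E_w(\eta)=\langle\eta^2w,J\star w\rangle-\langle\eta w,J\star(\eta w)\rangle$ is continuous, because the convolutions converge pointwise and boundedly. Hence $w$ satisfies \eqref{HW}, and $w=0$ by Proposition \ref{noH}. It follows that $\|J\star w_T\|_\infty\to0$. Since $\beta\le1$ by \eqref{triv}, inequality \eqref{avg} yields $\|w_T\|_\infty\to0$.

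\subsection{The case $I_p<\infty$: proof of Theorem \ref{T3}(ii)}\label{conv}

Assume first that $J$ is doubling, so that $V_{k+1}\le C_1V_k$, and that the series in \eqref{series} converges. We construct a weight $w$ to which Lemma \ref{many} applies. Fix $k_0\ge3$ such that $\rho_{k_0}<1/4$ on $B_1$. Below, $k\ge k_0$.

\emph{Step 1: the densities $\nu_k$.} Let $(Y_n)$ be the random walk with step law $J$ started at $0$. Put $n_k:=4^{2k-5}$ and
$$G_k:=\{\rho_k(Y_n)<1/4\text{ for all }n\le n_k\}.$$
By Lemma \ref{rho}(b), $\mathbb P(\rho_k(Y_n)\ge1/8)\le3/16$ for $n\le n_k$. Stopping at the first time when $\rho_k(Y_n)\ge1/4$ gives $\frac{13}{16}\mathbb P(G_k^c)\le\frac3{16}$. So $\mathbb P(G_k)\ge1/2$.

Let $\kappa_k$ be the law of $Y_{n_k}$ conditioned on $G_k$. Let $\nu_k:=\phi\star\kappa_k$, where $\phi$ is a smooth probability density supported in $B_1$. Then $\nu_k$ is carried by $\{\rho_k<1/2\}$, and $\nu_k\le2\phi\star J^{\star n_k}$. Outside $D_1$ we have $|1-\psi|\le e^{-c}$, because $J$ is a density. By Fourier inversion and doubling,
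\begin{equation}\label{sup}
\|\nu_k\|_\infty\le C\int|\hat\phi|\,|1-\psi|^{n_k}\le Ce^{-cn_k}+\frac C{V_k}\Big(1+\sum_{j<k}C_1^{k-j}e^{-n_kr_{j+1}^2}\Big)\le\frac C{V_k}.
\end{equation}

\emph{Step 2: comparing consecutive averages.} Let $O_k:=\{\rho_{k+1}<1\}$ and
$$e_k(\eta):=\frac12\iint_{O_k\times O_k}J(x-y)(\eta(x)-\eta(y))^2\,dx\,dy .$$
Let $Q$ be the transition operator of the walk on $O_k$ in which jumps out of $O_k$ are suppressed. It is a self-adjoint contraction of $L^2(O_k)$, and $\langle(I-Q)\eta,\eta\rangle=e_k(\eta)$. Since $1-t^n\le n(1-t)$ on $[-1,1]$,
$$\int_{O_k}\int(\eta(x)-\eta(y))^2\,Q^n(x,dy)\,dx=2\langle(I-Q^n)\eta,\eta\rangle\le2n\,e_k(\eta).$$
Let $i,j\in\{k,k+1\}$ and $\rho_i(x)<1/2$. On $G_j$, the path $x+Y_n$ stays in $O_k$ up to time $n_j$. Hence $Q^{n_j}(x,\cdot)\ge\frac12\kappa_j(\cdot-x)$. By Jensen's inequality,
$$\langle\eta,\nu_i-\nu_i\star\kappa_j\rangle^2\le\iint\nu_i(x)(\eta(x)-\eta(x+h))^2\,\kappa_j(dh)\,dx\le4n_j\|\nu_i\|_\infty\,e_k(\eta).$$
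Now $\nu_k\star\kappa_{k+1}=\nu_{k+1}\star\kappa_k$. With \eqref{sup}, we conclude that
\begin{equation}\label{chain}
\langle\eta,\nu_k-\nu_{k+1}\rangle^2\le\frac{C\,e_k(\eta)}{r_k^2V_k}.
\end{equation}

\emph{Step 3: the weight.} Define $v_k>0$ by $v_k^qV_k=A_k^{-1/(p-1)}$. Using $2/p+2/q=1$, one checks that
$$v_k^2r_k^2V_k=A_k^{1/(p-1)} .$$
The function $w_1:=\sum_kv_k\mathbf 1_{O_{k+1}}$ is bounded, since $v_k\le CV_k^{-1/q}$. It lies in $L^q$ by Lemma \ref{lac}, since $|O_{k+1}|\le CV_k$. Let $P(x)=c\,e^{-\sqrt{1+|x|^2}}$, normalised by $\int_{B_1}P=1$, and set
\begin{equation}\label{defw}
w:=\sum_{n\ge0}2^{-n}J^{\star n}\star P\star w_1 .
\end{equation}
Then $w$ is positive and smooth, and belongs to $L^q\cap L^\infty$. It satisfies $J\star w\le2w$, and each of its derivatives is bounded by a multiple of $w$. So $a_0:=-\M w/w$ and $w^\gamma$ are bounded with all their derivatives.

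Because $O_k+B_1\subset O_{k+1}$, we have $w\ge\sum_kv_k\mathbf 1_{O_k}$. Therefore $\E_w(\eta)\ge\sum_kv_k^2e_k(\eta)$. If $\eta$ is bounded with compact support, then $\langle\eta,\nu_k\rangle\to0$ by \eqref{sup}. Summing the square roots of \eqref{chain} over $k\ge j$ and using Cauchy--Schwarz, we obtain
$$\langle\eta,\nu_j\rangle^2\le C\Big(\sum_{k\ge j}A_k^{-1/(p-1)}\Big)\E_w(\eta).$$
This is \eqref{trans}. Lemma \ref{many} with $b=1$ gives the result, with $a_1=a_0+\tau w^\gamma$ and $\tau$ large.

Now let $N>p$ and let $J$ be arbitrary. By (H2), $J\ge cJ'$, where $J'$ is the uniform density on a small ball. This kernel is doubling and $I_p(J')<\infty$. Build $\nu_k$ and $w_1$ from $J'$, and define $w$ by \eqref{defw} with $J$. The energy for $J$ is at least $c$ times the energy for $J'$, so \eqref{trans} still holds and we conclude as before.

\subsection{Lacunary kernels: proof of Theorem \ref{T3}(iii)}

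Let $N<p$ and $s:=(1-N/p)/q$. Fix an integer $n\ge2$ with $ns(p-N)>2Np^2$. Let $J_0$ be a continuous symmetric probability density supported in $B_1$, with $J_0(0)>0$. Put
$$\eps_k:=2^{-n^k},\qquad R_k:=\eps_{k+1}^{-p},\qquad J_k:=R_k^{-N}J_0(\cdot/R_k),$$
and let $J$ be the multiple of $\sum_{k\ge1}\eps_kJ_k$ with unit mass.

We have $\psi(\xi)\ge c\,\eps_k\min(1,R_k^2|\xi|^2)$ for every $k$. For $c\,\eps_{k+1}\le r^2<c\,\eps_k$, this gives $m(r)\le CR_k^{-N}\le Cr^{2p}$. Hence $I_p(J)<\infty$.

Suppose that $w$ is a Hardy weight. Let $\zeta=(1-|x|/L)_+$ and $T(L)=\sup_y\int w(y+x)^q\zeta(x)^p\,dx$. We test \eqref{HW} with $\eta=\zeta^{p/2}$ and split the energy according to the kernels $J_j$. For $j\le k$ we argue as in \eqref{step1}, with $|z|/L\le R_k/L$ in place of $\rho_k(z)$. For $j>k$ we use $(\eta(x)-\eta(y))^2\le\eta(x)^2+\eta(y)^2$. After Young's inequality, we get
\begin{equation}\label{TL}
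T(L)\le CR_k^pL^{N-p}+CL^N\sum_{j>k}\eps_j\|J_j\star w\|_\infty .
\end{equation}
First take $L=R_k\eps_{k+1}^{-1/p}\ge2R_k$ and use only that $w$ is bounded. By Jensen's inequality,
$$\|J_k\star w\|_\infty^q\le CR_k^{-N}T(L)\le C\eps_{k+1}^{1-N/p}.$$
So $\|J_k\star w\|_\infty\le C\eps_{k+1}^s$ for all large $k$. Insert this in \eqref{TL}, and now take $L=\eps_{k+2}^{-s/(2N)}$. Then
$$T(L)\le C\eps_{k+1}^{\,ns(p-N)/(2N)-p^2}+C\eps_{k+2}^{s/2}\to0\qquad\text{as }k\to\infty .$$
Since $L\to\infty$, this forces $w=0$ a.e., a contradiction. Proposition \ref{exact} completes the proof.

\section{Conclusion}

For a bounded niche, the sign of $\lambda_p$ decides persistence for every kernel satisfying (H1)--(H2). In an arbitrary environment with a symmetric kernel, it still separates persistence from extinction whenever $\lambda_p\ne0$. Uniqueness and extinction at $\lambda_p=0$ depend on the tail of the kernel. They are governed by recurrence for general KPP growth, and by the integral $I_p(J)$ for doubling kernels under (H5).

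Two points are left open. For non-doubling kernels with $I_p(J)<\infty$ and $N\le p$, the condition of Proposition \ref{exact} is exact, but we have no explicit test for it. For non-symmetric kernels, we have proved $\lambda_p=\lambda_\infty$ only when one of these numbers is less than $-\beta_\infty$, which is all that Theorem \ref{T1} requires.

\end{document}
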